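\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\mreg}{\mathfrak{m}_{\mathrm{reg}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Op}{Op}
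\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smooth operators on symmetric spaces and Lie groups]{Cordes' characterization on symmetric spaces and Rieffel's conjecture for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=G/H$ be a symmetric space of an arbitrary Lie group, and let $\A$ be a unital C$^*$-algebra. Consider operators on the Hilbert module $L^2(M)\otimes\A$ whose kernels have compact support in the domain of normal coordinates. We prove that such an operator is a smooth vector for conjugation by $G$ if and only if its symbol is a smooth vector among the bounded functions on $T^*M$. It follows that the characterization conjectured by Rieffel for $\R^n$ has a counterpart on every Lie group. The proof rests on a Calder\'on--Vaillancourt inequality which holds uniformly in all unitary representations. By duality, $G$ and its flat contraction have locally the same matrix coefficients with respect to $H$-smooth vectors. In particular, a semisimple group, its compact dual and its Cartan motion group have locally the same $K$-finite unitary matrix coefficients.
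\end{abstract}

\maketitle

\section{Introduction}

A theorem of H.O.~Cordes \cite{cordes} says that a bounded operator on $L^2(\R^n)$ has a smooth orbit under conjugation by the Heisenberg group precisely when it is a pseudodifferential operator whose symbol is bounded together with all its derivatives. Thus an operator is a smooth vector exactly when its symbol is one. This paper establishes the same principle on all symmetric spaces. We first describe the operators and symbols involved.

Let $G$ be a Lie group and $H$ a closed subgroup, and suppose that
\[
\g=\h\oplus\m,\qquad \Ad(H)\m\subseteq\m,\qquad [\m,\m]\subseteq\h .
\]
We call $M=G/H$ a \emph{symmetric space}. The group $G$ need not be reductive, and $M$ need not carry an invariant metric or measure. Put $o=eH$ and $n=\dim M\ge1$. We identify $T_oM$ with $\m$. The exponential map is $\Exp_{go}(gY)=g\exp(Y)o$, and we write $\Exp=\Exp_o$. Fix an open set $\cO\subseteq TM$ on which $(x,Y)\mapsto(x,\Exp_xY)$ is a diffeomorphism onto an open set $\cO'\subseteq M\times M$. Some neighbourhood of the zero section always has this property. If $M$ is connected and Riemannian, $\cO'$ may be the complement of the cut locus; for spaces of noncompact type this is all of $M\times M$.

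Let $\A$ be a unital C$^*$-algebra. Choose a smooth positive density on $M$, and let $E$ be the Hilbert $\A$-module obtained by completing $C_c^\infty(M,\A)$ for the inner product $\langle f,f'\rangle_E=\int f^*f'$. The translations $\lambda_gf(x)=f(g^{-1}x)$, multiplied by the square roots of their Jacobians, form a unitary representation $\cU$ of $G$ on $E$. We call an adjointable operator $T$ on $E$ \emph{smooth} if $g\mapsto\cU_gT\cU_g^{-1}$ is $C^\infty$ in norm. The \emph{support} of $T$ is the support of its $\A$-valued distribution kernel on $M\times M$. Let
\[
\Psi(\cO)=\{T:\ T\text{ is smooth and its support is a compact subset of }\cO'\}.
\]
For $X\in\g$, let $X_M$ be the vector field on $M$ which generates $x\mapsto\exp(tX)x$. We write $\|T\|_r$ for the largest norm of an iterated commutator of $T$ with at most $r$ such fields, $X$ running through a fixed basis of $\g$.

On a vector space we write $e^{i\xi}$ for the function $Y\mapsto e^{i\xi(Y)}$, and normalize the Fourier transform by $F=\int\widehat F(\xi)e^{i\xi}\,d\xi$. The \emph{kernel} of a bounded function $a$ on the dual space is the distribution $k$ given by $\langle k,F\rangle=\int a(\xi)\widehat F(\xi)\,d\xi$. For $a\in C^\infty(T^*M,\A)$, let $|a|_r$ be the largest supremum norm of a derivative of $a$ of order at most $r$ along the vector fields which our basis of $\g$ induces on $T^*M$. Let $\cB(\cO)$ consist of those $a$ for which every $|a|_r$ is finite and the kernels $k_x$ of the restrictions $a|_{T_x^*M}$ are all supported in one compact subset of $\cO$. For such $a$ we put
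\begin{equation}\label{eq:op}
\Op(a)f(x)=\langle k_x,f\circ\Exp_x\rangle,\qquad f\in C_c^\infty(M,\A).
\end{equation}
This is the usual quantization associated with a connection \cite{widom}. On $\R^n$ it is the Kohn--Nirenberg quantization.

M.A.~Rieffel \cite[Chapter 4]{rieffel} conjectured a version of Cordes' theorem for a twisted regular representation of $\R^n$ with coefficients in $\A$: the smooth operators which commute with the right multiplications of his deformed product should be the left multiplications by functions with bounded derivatives. After partial results, beginning with \cite{melomerklen}, Cabral and Melo \cite{cabralmelo} proved this for every unital $\A$. Their paper is our starting point. We ask what becomes of the two theorems when $\R^n$ is replaced by a curved space or a non-abelian group. In the flat theorems, half of the Heisenberg group serves to impose decay of the kernel away from the diagonal. Here the support condition takes over that role, and we do not treat kernels with tails.

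Characterizations of this type are known for tori (see \cite{torus}) and for representations of nilpotent groups with flat generic coadjoint orbits \cite{beltita}. When the group is large enough one obtains the H\"ormander class of type $(1,0)$, as in Taylor's theorem on the conformal group of the sphere \cite{taylor}, which builds on the commutator criterion of Beals \cite{beals}. For convolution operators on nilpotent groups, sufficient conditions for boundedness in terms of a symbol on the dual of the Lie algebra go back to Howe \cite{howe} and were improved by G\l owacki \cite{glowacki}. On general Lie groups, the calculi of Manchon \cite{manchon} and of Nelson and Venkatesh \cite{nv} treat symbols which vary on scales larger than $|\xi|^{1/2}$. Nelson \cite{nelson} treats finer, anisotropic classes near regular coadjoint elements.

Two features place $\cB(\cO)$ outside these theories. The orbits of $G$ on $T^*M$ have varying dimension, and a symbol may oscillate at unit scale across them. On a sphere, for example, $\cos(t|\xi|)$ is admissible for $0<t<\pi$. In particular, the problem cannot be reduced to the Euclidean one by choosing charts.

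In Section \ref{sect:norms} we attach to each covector $\xi$ a Euclidean norm on $\g$, built from the absolute value of the form $\xi([\cdot,\cdot])$. The Jacobi identity implies that the Lie bracket is bounded for these norms, uniformly in $\xi$. This lets us treat all orbits at once, however singular they are. Section \ref{sect:cv} uses the norms to prove a Calder\'on--Vaillancourt inequality in an arbitrary unitary representation (Proposition \ref{prop:cv}). Section \ref{sect:symbol} uses them to bound the symbol of a smooth operator (Proposition \ref{prop:symbol}). In Section \ref{sect:A} the two estimates are combined to give the main result.

\begin{theoremA}
For every symmetric space $M$ and every unital C$^*$-algebra $\A$, the map $\Op$ is a bijection from $\cB(\cO)$ onto $\Psi(\cO)$. There is an integer $N$, depending only on $\dim G$, such that
\[
\|\Op(a)\|_r\le c\,|a|_{r+N},\qquad |a|_r\le c\,\|\Op(a)\|_{r+N}\qquad(r\ge0).
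\]
For given $r$, the constant $c$ is the same for all $a$ whose kernels are supported in a given compact subset of $\cO$.
\end{theoremA}

Appendix \ref{sect:remarks} deduces a description of all smooth operators on a sphere, with no support condition, and shows that the first inequality fails on general homogeneous spaces.

Every Lie group $S$ is a symmetric space, and this case gives the counterpart of Rieffel's statement. Let $V\subseteq\fs$ be an open set on which $\exp$ is a diffeomorphism onto an open subset of $S$. Let $\cB(V)$ consist of the smooth functions $a\colon\fs^*\to\A$ whose kernel $k$ has compact support in $V$ and whose derivatives of all orders $r\geq 0$ along the coadjoint action are bounded. We again denote the corresponding norms by $|a|_r$. Define $E$ by means of a right Haar measure, and put
\[
L_af(x)=\langle k,f(\exp(\,\cdot\,)x)\rangle .
\]

\begin{theorem*}[Rieffel's conjecture for a Lie group]
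The map $a\mapsto L_a$ is a bijection from $\cB(V)$ onto the set of adjointable operators on $E$ which commute with right translations, are smooth under conjugation by left translations, and are supported in $\{(x,yx):x\in S,\ y\in C\}$ for some compact $C\subseteq\exp V$.

Moreover, if $a\in\cB(V)$ is scalar valued, then
\begin{equation}\label{eq:allreps}
\|\langle k,\pi(\exp\,\cdot\,)u\rangle\|\le c\,|a|_N\|u\|
\end{equation}
for every unitary representation $\pi$ of $S$ and every smooth vector $u$. The constant depends only on $S$ and on a compact subset of $V$ containing $\supp k$.
\end{theorem*}

\begin{proof}
Let $G=S\times S$ act on $S$ by $(g_1,g_2)x=g_1xg_2^{-1}$. Trivialize $TS$ and $T^*S$ by right translations. Then $\Exp_xY=\exp(Y)x$, the action on $T^*S$ is $(g_1,g_2)(x,\xi)=(g_1xg_2^{-1},\Ad^*(g_1)\xi)$, and we may take $\cO=S\times V$.

Let $a\in\cB(V)$ and $0\ne\varphi\in C_c^\infty(S)$. Then $\varphi\otimes a\in\cB(\cO)$, so $\varphi L_a=\Op(\varphi\otimes a)$ is adjointable by Theorem A. Choose $\varphi'\in C_c^\infty(S)$ with $\varphi L_a=\varphi L_a\varphi'$, and write $\varphi_y(x)=\varphi(xy^{-1})$. By right invariance and \cite[Proposition 1.2]{lance},
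\[
\langle\varphi_yL_af,\varphi_yL_af\rangle_E\le c\,|a|_N^2\,\langle\varphi'_yf,\varphi'_yf\rangle_E,\qquad y\in S.
\]
Integration over $y$ gives $\|L_a\|\le c|a|_N$. If $f'\in C_c^\infty(S,\A)$ and $\varphi=1$ on its support, then $\langle f',L_af\rangle_E=\langle(\varphi L_a)^*f',f\rangle_E$. Hence $L_a$ is adjointable. Conjugating $L_a$ by a left translation moves $a$ by the coadjoint action, so the norm estimate shows that $L_a$ is smooth.

Conversely, let $T$ have the stated properties. Then $\varphi T\in\Psi(\cO)$ for every $\varphi\in C_c^\infty(S)$. By Theorem A it has a symbol in $\cB(\cO)$. By \eqref{eq:op} and right invariance this symbol is $\varphi\otimes a$, for a unique $a$ independent of $\varphi$. Restricting to the fibre over $e$, on which the diagonal of $G$ acts by the coadjoint action, we see that $a\in\cB(V)$. Clearly $T=L_a$.

For \eqref{eq:allreps}, apply $L_{\check a}\otimes1$, where $\check a(\xi)=a(-\xi)$, to $f(x)=\varphi(x)\pi(x)^{-1}u$, with $\varphi=1$ on a large compact set. On a fixed neighbourhood of $e$ the result is $\pi(x)^{-1}\langle k,\pi(\exp\,\cdot\,)u\rangle$. Now take $L^2$ norms.
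\end{proof}

If $S$ is an exponential group we may take $V=\fs$, and the operators in this theorem form a $*$-algebra. The formula $L_{a\times b}=L_aL_b$ therefore makes $\cB(\fs)$ a deformed algebra of bounded symbols for the linear Poisson structure of $\fs^*$; compare \cite{rieffel90}.

The same two estimates have a dual form, proved in Section \ref{sect:B}. Let $G_0=\m\rtimes H$ be the flat contraction of $G$. Let $\Omega\subseteq\m$ be an open set on which $\Exp$ is a diffeomorphism onto an open set. Then $\Omega\times H$ is an open subset of $G_0$, and it is also an open subset of $G$ through $(Y,h)\mapsto\exp(Y)h$. Extending by zero, we regard $C_c(\Omega\times H)$ as a space of functions on either group. An \emph{$H$-smooth coefficient} is a function $g\mapsto(\pi(g)v,w)$, where $\pi$ is a unitary representation and $v,w$ are smooth vectors for $\pi|_H$.

\begin{theoremB}
A function in $C_c(\Omega\times H)$ is an $H$-smooth coefficient of $G$ if and only if it is an $H$-smooth coefficient of $G_0$.
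\end{theoremB}

For example, let $G$ be a connected real form of a simply connected complex semisimple group, with Cartan decomposition $\g=\fk\oplus\fp$. Let $K$ and $U$ be the compact connected subgroups of the complex group with Lie algebras $\fk$ and $\fk\oplus i\fp$. Let $\Omega$ be the set of $Y\in\fp$ for which the eigenvalues of $\ad Y$ lie in $(-\pi,\pi)$. We map $\Omega\times K$ into $U$ by $(Y,k)\mapsto\exp(iY)k$.

\begin{corollary*}
On each compact subset of $\Omega\times K$, the $K$-finite coefficients of unitary representations of $G$, of $U$ and of the Cartan motion group $G_0=\fp\rtimes K$ restrict to the same space of functions. For $G$ and $G_0$ this holds on each compact subset of $\fp\times K$.
\end{corollary*}

\begin{proof}
The space $U/K$ is simply connected, so its cut locus is its first conjugate locus \cite{crittenden}. Hence $\Exp$ is a diffeomorphism on $i\Omega$. For $G/K$ it is a diffeomorphism on $\fp$. A $K$-invariant cutoff function of $Y$ is a $K$-bi-invariant coefficient of each group, so we may multiply by it and apply Theorem B. The identifications respect left and right translation by $K$. Finally, a coefficient which is finite under these translations is a coefficient of $K$-finite vectors, as one sees by projecting onto isotypic components.
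\end{proof}

This is an analytic form of the analogy between $G$ and $G_0$ proposed by Mackey \cite{mackey}. Earlier forms include a bijection between tempered duals \cite{higson,afgoustidis} and limit formulas for coefficients \cite{dooleyrice}. Transfer of analysis to the tangent space has also been studied in rank one \cite{stantontomas}, for central functions on compact groups \cite{dooleywildberger}, and for convolution of invariant distributions \cite{rouviere}.

The corollary implies that the optimal local H\"older regularity of $K$-finite coefficients on the regular set is the same for the three groups. Indeed, dilations of $\fp$ are automorphisms of $G_0$. So the regularity for $G_0$, and hence for $G$, can be measured on the regular part of $\Omega\times K$, which maps onto the regular set of $U$. Dumas determined this regularity for $G$ in \cite{dumas2}, and had conjectured the same value for $U$ in \cite{dumas1}.

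\section{A family of norms adapted to the coadjoint action}\label{sect:norms}

The notation $\alpha\lesssim\beta$ means $\alpha\le c\beta$, where $c$ may depend on $M$, on orders of differentiation, and on fixed compact sets and cutoff functions. It never depends on the covector, the symbol, the operator or the representation under consideration.

Fix an inner product $X\cdot Y$ on $\g$ for which $\h\perp\m$. We extend elements of $\m^*$ by zero on $\h$, and identify $\m^*$ with $\m$ when convenient. For $\xi\in\m^*$ define a skew-symmetric operator $B_\xi$ and a positive operator $A_\xi$ on $\g$ by
\[
B_\xi X\cdot Y=\xi([X,Y]),\qquad A_\xi=(1-B_\xi^2)^{1/4}.
\]
Because $[\h,\h]$ and $[\m,\m]$ lie in $\h$, the operator $B_\xi$ maps $\h$ into $\m$ and $\m$ into $\h$. Therefore $A_\xi$ preserves both subspaces. Put
\[
|X|_\xi=|A_\xi X|,\qquad |\eta|^*_\xi=|A_\xi^{-1}\eta|,\qquad \langle X\rangle_\xi=1+|X|_\xi,\qquad \Delta_\xi=\det(A_\xi|_\m).
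\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
|X|\le|X|_\xi,\qquad |\xi([X,Y])|\le|X|_\xi|Y|_\xi,\qquad |X|_\xi^2=|A_\xi^{-1}X|^2+|A_\xi^{-1}B_\xi X|^2 .
\end{equation}
Choose orthonormal bases $(Z_i^0)$ of $\m$ and $(W_l^0)$ of $\h$. Then $Z_i^\xi=A_\xi^{-1}Z_i^0$ and $W_l^\xi=A_\xi^{-1}W_l^0$ form an orthonormal basis for $|\cdot|_\xi$.

The norms $|\cdot|^*_\xi$ will be used like a metric in H\"ormander's calculus \cite{hormander}, and the function $d$ below is modelled on the distance used by Bony and Lerner \cite{bonylerner}. The unit balls of $|\cdot|_\xi$ are real analogues of the lattices in the orbit method for $p$-adic groups \cite{howe77}. Related localizations appear in \cite{lbn,nv,nelson}.

\begin{lemma}\label{lem:bracket}
For $X,Y\in\g$ we have $|[X,Y]|_\xi\lesssim|X|_\xi|Y|+|X||Y|_\xi$.
\end{lemma}

\begin{proof}
The Jacobi identity gives $B_\xi[X,Y]\cdot Z=B_\xi X\cdot[Y,Z]-B_\xi Y\cdot[X,Z]$, whence
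\[
|B_\xi[X,Y]|\lesssim|B_\xi X||Y|+|X||B_\xi Y|.
\]
Let $X,Y$ be unit eigenvectors of $A_\xi$, with eigenvalues $s,t\ge1$, and let $Z=[X,Y]$. Then $|B_\xi X|\le s^2$ and $|B_\xi Y|\le t^2$. So
\[
|Z|_\xi^2\le|Z|\,|A_\xi^2Z|\le|Z|(|Z|+|B_\xi Z|)\lesssim s^2+t^2 .
\]
The general case follows by expanding $X$ and $Y$ in an orthonormal basis of eigenvectors.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\xi,\eta\in\m^*$ and $\delta=|\eta-\xi|_\xi^*$. Then
\[
|X|_\xi\lesssim|X|_\eta+\delta|X|,\qquad |X|_\eta\lesssim|X|_\xi+\delta|X|.
\]
In particular the two norms agree up to a factor $c(1+\delta)$.
\end{lemma}

\begin{proof}
In the polar decomposition $B_\xi=J|B_\xi|$, the operator $J$ is a contraction commuting with $A_\xi$. Also $A_\xi^2\le1+|B_\xi|$. Thus $X'=JX$ satisfies
\begin{equation}\label{eq:polar}
|X|_\xi^2\le|X|^2+\xi([X,X']),\qquad |X'|\le|X|,\qquad |X'|_\xi\le|X|_\xi .
\end{equation}
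Let $X$ be a unit eigenvector of $A_\eta$. Then $|\eta([X,X'])|\le|B_\eta X|\le|X|_\eta^2$, and Lemma \ref{lem:bracket} gives $|(\xi-\eta)([X,X'])|\lesssim\delta|X|_\xi$. Hence $|X|_\xi^2\lesssim|X|_\eta^2+\delta|X|_\xi$, and so $|X|_\xi\lesssim|X|_\eta+\delta$. Expansion in eigenvectors proves the first inequality.

Now let $X$ be a unit eigenvector of $A_\xi$, and take $X'$ from \eqref{eq:polar} with $\eta$ in place of $\xi$. We have $|\xi([X,X'])|\le|X|_\xi^2$. The first inequality and Lemma \ref{lem:bracket} give
\[
|(\eta-\xi)([X,X'])|\le\delta|[X,X']|_\xi\lesssim\delta(|[X,X']|_\eta+\delta)\lesssim\delta|X|_\eta+\delta^2 .
\]
Therefore $|X|_\eta\lesssim|X|_\xi+\delta$, and we conclude as before.
\end{proof}

Define
\[
d(\xi,\eta)=\max\{(\xi-\eta)(X):X\in\m,\ |X|_\xi\le1,\ |X|_\eta\le1\}.
\]
The dual of the maximum of two norms is the infimal convolution of their duals. So there is $\zeta\in\m^*$ for which $|\zeta-\xi|_\xi^*$ and $|\zeta-\eta|_\eta^*$ are both at most $d(\xi,\eta)$. By Lemma \ref{lem:compare}, applied twice, the norms at $\xi$ and at $\eta$ agree up to a factor $c(1+d(\xi,\eta))^2$. Consequently
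\begin{equation}\label{eq:temperate}
|\xi-\eta|_\xi^*\lesssim(1+d(\xi,\eta))^3 .
\end{equation}

\begin{lemma}\label{lem:partition}
Put $N_0=6n+1$. There are points $\xi_j\in\m^*$ and a locally finite smooth partition of unity $(\theta_j)$ on $\m^*$ such that the functions $\zeta\mapsto\theta_j(\xi_j+A_{\xi_j}\zeta)$ form a bounded subset of $C_c^\infty(\m^*)$, and
\[
\sup_i\sum_j(1+d(\xi_i,\xi_j))^{-N_0}<\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(\xi)=\{\eta:|\eta-\xi|_\xi^*<1\}$, and choose a maximal family $(\xi_j)$ for which the $\mathcal E(\xi_j)$ are disjoint. Suppose $|\xi_j-\xi|^*_\xi\le t$. By Lemma \ref{lem:compare}, $\mathcal E(\xi_j)$ has volume $\gtrsim(1+t)^{-n}\Delta_\xi$ and lies in $\{\eta:|\eta-\xi|_\xi^*\le c(1+t)\}$. Comparing volumes, we get
\begin{equation}\label{eq:count}
\#\{j:|\xi_j-\xi|_\xi^*\le t\}\lesssim(1+t)^{2n}.
\end{equation}
By \eqref{eq:temperate}, at most $c(1+t)^{6n}$ indices $j$ satisfy $d(\xi_i,\xi_j)\le t$. This gives the bound on the sum.

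Each $\mathcal E(\xi)$ meets some $\mathcal E(\xi_j)$. For this $j$ we have $d(\xi,\xi_j)\le2$, and so $|\xi-\xi_j|^*_{\xi_j}\le R$ for a constant $R$. Choose $0\le\theta\in C_c^\infty(\m^*)$ equal to $1$ on the ball of radius $R$, and put $\tilde\theta_j(\xi)=\theta(A_{\xi_j}^{-1}(\xi-\xi_j))$. Then $\sum\tilde\theta_j\ge1$. For $\xi\in\supp\tilde\theta_j$ the norms at $\xi$ and at $\xi_j$ are uniformly equivalent. By \eqref{eq:count} the supports are locally finite and have bounded overlap. The functions $\theta_j=\tilde\theta_j/\sum_i\tilde\theta_i$ therefore have the required property.
\end{proof}

For $W\in\h$ we define linear vector fields on $\m$ and on $\m^*$, both denoted by $D_W$:
\[
D_WF(Y)=dF_Y([W,Y]),\qquad D_Wa(\xi)=da_\xi(\xi\circ\ad W).
\]
They have the same effect on $e^{i\xi(Y)}$. For a word $J=(j_1,\dots,j_r)$ we write $|J|=r$ and
\[
W^\xi_J=W^\xi_{j_1}\cdots W^\xi_{j_r}\in U(\h),\qquad D^J=D_{W^0_{j_1}}\cdots D_{W^0_{j_r}}.
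\]
Let $a$ be a smooth function on $\m^*$ with values in a Banach space. We denote by $p_r(a)$ the largest supremum norm of a function obtained from $a$ by applying at most $r$ operators, each of which is a coordinate derivative or one of the $D_{W_l^0}$.

\begin{lemma}\label{lem:symbols}
For $\xi,\eta_1,\dots,\eta_r\in\m^*$,
\[
\|\partial_{\eta_1}\cdots\partial_{\eta_r}a(\xi)\|\lesssim p_r(a)\,|\eta_1|^*_\xi\cdots|\eta_r|_\xi^* .
\]
\end{lemma}

\begin{proof}
We use induction on $r$, and assume $|\eta_i|_\xi^*\le1$. Since $A_\xi^4=1-B_\xi^2$, we have
\[
\eta_1=\eta+B_\xi W,\qquad \eta=A_\xi^{-4}\eta_1,\qquad W=-B_\xi A_\xi^{-4}\eta_1 .
\]
Here $|\eta|\le1$ and $|W|_\xi\le1$. Moreover $W\in\h$, because $M$ is symmetric, and $B_\xi W=\xi\circ\ad W$. At the point $\xi$, the Leibniz rule gives
\[
\partial_{\eta_1}\cdots\partial_{\eta_r}a=\partial_{\eta_2}\cdots\partial_{\eta_r}(\partial_\eta a+D_Wa)-\sum_{i\ge2}\partial_{\eta_i\circ\ad W}\prod_{l\ne1,i}\partial_{\eta_l}\,a .
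\]
By Lemma \ref{lem:bracket}, $|\eta_i\circ\ad W|_\xi^*\lesssim1$. So the induction hypothesis applies to every term.
\end{proof}

\section{A Calder\'on--Vaillancourt inequality for unitary representations}\label{sect:cv}

Write $y=\ad Y$. Let $\mreg$ be the set of $Y\in\m$ at which the differential of $\Exp$ is invertible, that is, at which $(\sinh y)/y$ is invertible on $\m$. This set is open, and invariant under $H$ and under $Y\mapsto-Y$. For $Y\in\mreg$ and $X\in\g$ there are unique $v_X(Y)\in\m$ and $w_X(Y)\in\h$ such that the curves
\begin{equation}\label{eq:curves}
\exp(tX)\exp(Y)\qquad\text{and}\qquad\exp(Y+tv_X(Y))\exp(tw_X(Y))
\end{equation}
are tangent at $t=0$. In particular, $v_X$ is the pullback of $X_M$ by $\Exp$. Once $\xi$ is fixed, $\partial_Z^\alpha$ denotes a monomial in the derivatives along the vectors $Z_i^\xi$.

\begin{lemma}\label{lem:fields}
Let $C\subseteq\mreg$ be compact, and let $X\in\h\cup\m$ satisfy $|X|_\xi\le1$. For $Y\in C$ and every $\alpha$,
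\[
|\partial_Z^\alpha v_X|_\xi+|\partial_Z^\alpha w_X|_\xi+|\partial_Z^\alpha\,\xi(v_X-X)|\lesssim\langle Y\rangle_\xi^{2n}.
\]
If $X\in\m$, $Y\in C$ and $|Y|_\xi\le1$, then $|v_X(Y)-X|_\xi\lesssim|Y|_\xi^2$.
\end{lemma}

\begin{proof}
For $X\in\h$ we have $v_X=[X,Y]$ and $w_X=X$, so the assertion follows from Lemma \ref{lem:bracket} and \eqref{eq:basic}. Let $X\in\m$. Tangency in \eqref{eq:curves} means that $e^{-y}X=\frac{1-e^{-y}}{y}v_X+w_X$. Taking components in $\m$ and $\h$, we find
\[
\frac{\sinh y}{y}\,v_X=\cosh(y)X,\qquad w_X=\frac{\cosh y-1}{y}\,v_X-\sinh(y)X .
\]
Consider the span of $1,y^2,\dots,y^{2n-2}$ over $C^\infty(\mreg)$, as a space of functions with values in $\operatorname{End}\m$. By the Cayley--Hamilton theorem it is an algebra, and it contains the inverse of each of its pointwise invertible elements. By Cauchy's formula it also contains every entire function of $y^2$. So there are $c_r,c'_r\in C^\infty(\mreg)$, independent of $X$ and $\xi$, with
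\[
v_X=X+\sum_{r=1}^nc_r(Y)\,y^{2r}X,\qquad w_X=\sum_{r=1}^nc'_r(Y)\,y^{2r-1}X .
\]
The derivatives $\partial_Z^\alpha c_r$ and $\partial_Z^\alpha c'_r$ are bounded on $C$, since $|Z_i^\xi|\le1$. Differentiating $y^sX$ replaces some occurrences of $Y$ by vectors $Z_i^\xi$, and Lemma \ref{lem:bracket} bounds the resulting brackets. For $\xi(y^{2r}X)=\xi([Y,y^{2r-1}X])$ and its derivatives we also use the second inequality in \eqref{eq:basic}. Both assertions follow.
\end{proof}

Let $\pi$ be a unitary representation of $G$ on a Hilbert space $\cH$, with inner product $(\cdot,\cdot)$ and space of smooth vectors $\cH^\infty$. The operators
\[
P_\xi(X)=d\pi(X)-i\xi(X),\qquad X\in\g,
\]
are skew-symmetric on $\cH^\infty$. Let $P_\xi^I$ denote a product of $|I|$ factors of the form $P_\xi(Z_i^\xi)$ or $P_\xi(W_l^\xi)=d\pi(W_l^\xi)$. For $u\in\cH^\infty$ put
\[
\|u\|_{\xi,+}^2=\sum_{|I|\le N_0}\|P_\xi^Iu\|^2,\qquad \|u\|_{\xi,-}=\sup\{|(u,u')|:u'\in\cH^\infty,\ \|u'\|_{\xi,+}\le1\}.
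\]
Writing $\|P_\xi^Iu\|^2=((P_\xi^I)^*P_\xi^Iu,u)$, we obtain
\begin{equation}\label{eq:elliptic}
\|u\|_{\xi,+}\le\sum_{|I|\le2N_0}\|P_\xi^Iu\|_{\xi,-}.
\end{equation}

\begin{lemma}\label{lem:orthogonal}
For $u\in\cH^\infty$ and finitely many $u_j\in\cH^\infty$,
\[
\Big\|\sum_ju_j\Big\|^2\lesssim\sum_j\|u_j\|_{\xi_j,+}^2,\qquad \sum_j\|u\|_{\xi_j,-}^2\lesssim\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $X$ attain the maximum which defines $d(\xi,\eta)$. Then
\[
i\,d(\xi,\eta)\,(u,u')=-(P_\xi(X)u,u')-(u,P_\eta(X)u').
\]
Using this identity $N_0$ times, we get $|(u,u')|\lesssim(1+d(\xi,\eta))^{-N_0}\|u\|_{\xi,+}\|u'\|_{\eta,+}$. The first inequality now follows from Schur's test and Lemma \ref{lem:partition}. It implies $|\sum_j(u,u_j)|\lesssim\|u\|(\sum_j\|u_j\|^2_{\xi_j,+})^{1/2}$, and taking the supremum over the $u_j$ gives the second.
\end{proof}

Fix $\chi\in C_c^\infty(\mreg)$. Let $a$ be a bounded, norm-smooth function from $\m^*$ to the commutant $\pi(G)'$. For $u\in\cH^\infty$ define
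\[
\Op_\pi(a)u=\int_{\m^*}a(\xi)\widehat{F_u}(\xi)\,d\xi,\qquad F_u(Y)=\chi(Y)\pi(\exp Y)u .
\]
The integral converges absolutely, since $F_u\in C_c^\infty(\m,\cH)$. We also put
\[
\|u\|_{H,r}=\sum_{|J|\le r}\|d\pi(W_J^0)u\|.
\]

\begin{proposition}\label{prop:cv}
There is an integer $N$, depending only on $n$, such that
\[
\|\Op_\pi(a)u\|\lesssim p_N(a)\,\|u\|_{H,N},\qquad u\in\cH^\infty .
\]
\end{proposition}

\begin{proof}
We first work at a single covector $\xi$. Choose a compact set $C=-C\subseteq\mreg$ containing $\supp\chi$. For smooth $\Phi\colon\m\to\pi(G)'$ supported in $C$, put
\[
R_\xi(\Phi)=\Delta_\xi\int_\m e^{-i\xi(Y)}\Phi(Y)\pi(\exp Y)\,dY,\qquad
[\Phi]_{\xi,s}=\max_{|\alpha|\le s}\sup_Y\langle Y\rangle_\xi^s\|\partial_Z^\alpha\Phi(Y)\| .
\]
The operator $R_\xi(\Phi)$ preserves $\cH^\infty$, and $\|R_\xi(\Phi)\|\lesssim[\Phi]_{\xi,n+1}$. Its adjoint is $R_\xi(\Phi^\sharp)$, where $\Phi^\sharp(Y)=\Phi(-Y)^*$.

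Let $X$ be one of the $Z_i^\xi$ or $W_l^\xi$, and write $v_X=\sum v^iZ_i^\xi$ and $w_X=\sum w^lW_l^\xi$. By \eqref{eq:curves} and an integration by parts,
\[
P_\xi(X)R_\xi(\Phi)=R_\xi\Big(i\xi(v_X-X)\Phi-\sum_i\partial_{Z_i^\xi}(v^i\Phi)\Big)+\sum_lR_\xi(w^l\Phi)\,d\pi(W_l^\xi)
\]
on $\cH^\infty$. Iterating, and using Lemma \ref{lem:fields}, we obtain
\begin{equation}\label{eq:commute}
P_\xi^IR_\xi(\Phi)=\sum_{|J|\le|I|}R_\xi(\Phi_{IJ})\,d\pi(W_J^\xi),\qquad [\Phi_{IJ}]_{\xi,s}\lesssim[\Phi]_{\xi,s+(2n+1)|I|}.
\end{equation}
Each $d\pi(W_J^\xi)$ is one of the products $P_\xi^I$. Hence $R_\xi(\Phi)$ has norm $\lesssim[\Phi]_{\xi,s_0}$ with respect to $\|\cdot\|_{\xi,+}$, where $s_0=n+1+(2n+1)N_0$. Applying this to $\Phi^\sharp$ gives the same bound with respect to $\|\cdot\|_{\xi,-}$.

Put $N=s_0+2(2n+1)N_0$. We apply \eqref{eq:elliptic}, then \eqref{eq:commute}, and then the bound for $\|\cdot\|_{\xi,-}$ just proved. The result is
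\begin{equation}\label{eq:piece}
\|R_\xi(\Phi)u\|_{\xi,+}\lesssim[\Phi]_{\xi,N}\sum_{|J|\le2N_0}\|d\pi(W_J^0)u\|_{\xi,-}.
\end{equation}
We were able to replace $W_J^\xi$ by $W_J^0$ because $|W_l^\xi|\le1$. The vectors $d\pi(W_J^0)u$ on the right no longer depend on $\xi$.

Now insert the partition of unity of Lemma \ref{lem:partition} into the definition of $\Op_\pi(a)$. This gives the norm-convergent expansion $\Op_\pi(a)u=\sum_jR_{\xi_j}(\Phi_j)u$, where
\[
\Phi_j(Y)=\frac{\chi(Y)}{(2\pi)^n}\int(\theta_ja)(\xi_j+A_{\xi_j}\zeta)\,e^{-i\zeta\cdot A_{\xi_j}Y}\,d\zeta .
\]
The function $\zeta\mapsto(\theta_ja)(\xi_j+A_{\xi_j}\zeta)$ is supported in a fixed ball. By Lemmas \ref{lem:compare} and \ref{lem:symbols}, its $C^N$ norm is $\lesssim p_N(a)$. Hence $[\Phi_j]_{\xi_j,N}\lesssim p_N(a)$. By \eqref{eq:piece} and the two parts of Lemma \ref{lem:orthogonal}, every finite partial sum satisfies
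\[
\Big\|\sum_jR_{\xi_j}(\Phi_j)u\Big\|^2\lesssim p_N(a)^2\sum_{|J|\le2N_0}\sum_j\|d\pi(W_J^0)u\|^2_{\xi_j,-}\lesssim p_N(a)^2\|u\|_{H,N}^2 . \qedhere
\]
\end{proof}

\section{A pointwise estimate for the symbol map}\label{sect:symbol}

From now on we represent $\A$ faithfully and unitally on a Hilbert space $\cK$. For $f\in C_c(M,\A)$,
\begin{equation}\label{eq:modulenorm}
\|f\|_E=\sup\{\|f(\cdot)z\|_{L^2(M,\cK)}:z\in\cK,\ \|z\|=1\}.
\end{equation}

We need two facts about a compactly supported adjointable operator $T$. First, the operators $\lambda_gT\lambda_g^{-1}$ and $\cU_gT\cU_g^{-1}$ differ by left and right multiplication by positive functions which depend smoothly on $(g,x)$. For $g$ in a compact set these functions may be cut off in $x$. Hence $T$ is smooth if and only if $g\mapsto\lambda_gT\lambda_g^{-1}$ is smooth in norm. Up to sign, the derivatives of this map at $e$ are the commutators which define $\|T\|_r$.

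Second, if $T$ is smooth, it maps $C_c^\infty(M,\A)$ continuously into itself; compare \cite[Section 2]{cabralmelo}. Indeed, $Tf$ is a smooth vector for $\cU$. The Dixmier--Malliavin theorem \cite{dm} states that a smooth vector of a continuous representation on a Fr\'echet space is a finite sum of averages of smooth vectors against test functions. So $Tf=\sum\cU(\varphi_i)f_i$ with $\varphi_i\in C_c^\infty(G)$. Each $\cU(\varphi_i)$ has a smooth, properly supported scalar kernel, so $Tf$ is a smooth function. Its support lies in a fixed compact set, and continuity follows from the closed graph theorem.

Put $Q_i=(Z_i^\xi)_M-i\xi(Z_i^\xi)$, and let $Q^I$ denote products of these operators. Let $v_i$ be the field $v_X$ for $X=Z_i^\xi$. After pulling back by $\Exp$ we have
\begin{equation}\label{eq:Q}
e^{-i\xi}\,Q_i\,e^{i\xi}=\partial_{v_i}+i\xi(v_i-Z_i^\xi).
\end{equation}

\begin{lemma}\label{lem:sobolev}
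For $f\in C_c^\infty(M,\A)$ and $\xi\in\m^*$,
\[
\|f(o)\|\lesssim\Delta_\xi^{1/2}\sum_{|I|\le n}\|Q^If\|_E .
\]
\end{lemma}

\begin{proof}
Use the coordinates $t\mapsto Y=\sum t_iZ_i^\xi$ on a ball $|t|\le r_0$. Since $|Y|\le|Y|_\xi\le r_0$, for small $r_0$ these points lie in a fixed compact neighbourhood of $0$ on which $\Exp$ is a diffeomorphism. By Lemma \ref{lem:fields}, the coefficients of the operators \eqref{eq:Q} and all their $t$-derivatives are bounded uniformly in $\xi$. The matrix of leading coefficients is $1+O(r_0^2)$.

Fix $r_0$ so small that this matrix is within $1/2$ of the identity. Then each $\partial_t^\alpha$ with $|\alpha|\le n$ is a combination of the $e^{-i\xi}Q^Ie^{i\xi}$, $|I|\le n$, with uniformly bounded coefficients. Apply the Sobolev inequality on the ball to the $\cK$-valued function $e^{-i\xi(Y)}f(\Exp Y)z$. Since $dt=\Delta_\xi\,dY$, the lemma follows from \eqref{eq:modulenorm}.
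\end{proof}

For a scalar function $F$ supported in a compact set $C\subseteq\mreg$, put
\[
\Exp_*F(x)=\sum_{\Exp Y=x}F(Y).
\]
The number of nonzero terms is bounded in terms of $C$. Thus $\|\Exp_*F\|_E\lesssim\|F\|_{L^2}$. Also $X_M\Exp_*F=\Exp_*(\partial_{v_X}F)$.

\begin{proposition}\label{prop:symbol}
There is an integer $N$, depending only on $n$, with the following property. Let $C\subseteq\mreg$ be compact. For every compactly supported smooth operator $T$, every $\chi\in C_c^\infty(\m)$ supported in $C$, and every $\xi\in\m^*$,
\[
\big\|\big(T\Exp_*(\chi e^{i\xi})\big)(o)\big\|\lesssim\|\chi\|_{C^N}\|T\|_N .
\]
\end{proposition}

\begin{proof}
We first use the action of $\h$ to concentrate the plane wave near $\{|Y|_\xi\le1\}$. Put
\[
D_l=D_{W_l^\xi},\qquad \ell_l(Y)=\xi([W_l^\xi,Y]),\qquad q=1+\sum_l\ell_l^2 .
\]
Then $D_le^{i\xi}=i\ell_le^{i\xi}$. By \eqref{eq:basic},
\[
q(Y)=1+|A_\xi^{-1}B_\xi Y|^2\ge1+|Y|_\xi^2-|Y|^2,
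\]
so $q\gtrsim\langle Y\rangle_\xi^2$ on $C$. By \eqref{eq:basic} and Lemma \ref{lem:bracket}, any product of the operators $D_l$ and $\partial_{Z_i^\xi}$ takes $\ell_l$ to an affine function which is $O(\langle Y\rangle_\xi)$. It therefore takes $1/q$ and $\ell_l/q$ to functions which are $O(\langle Y\rangle_\xi^{-1})$ on $C$. A product of $r$ of these operators takes $\chi$ to a function which is $O(\|\chi\|_{C^r})$.

For any test function $\Phi$,
\[
e^{i\xi}\Phi=e^{i\xi}\Big(\frac\Phi q+i\sum_lD_l\frac{\ell_l\Phi}{q}\Big)-i\sum_lD_l\Big(e^{i\xi}\frac{\ell_l\Phi}{q}\Big).
\]
Apply this identity $s=2n^2+n$ times, starting from $\Phi=\chi$, and expand the outer operators $D_l$ in the fixed basis of $\h$. With $N=s+n$ we get
\begin{equation}\label{eq:packets}
\chi e^{i\xi}=\sum_{|J|\le s}D^J(e^{i\xi}\Phi_J),\qquad |\partial_Z^\alpha\Phi_J(Y)|\lesssim\|\chi\|_{C^N}\langle Y\rangle_\xi^{-s}\quad(|\alpha|\le n),
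\end{equation}
where the $\Phi_J$ are supported in $C$.

For $W\in\h$ the field $W_M$ vanishes at $o$, and its pullback by $\Exp$ is $D_W$. Hence $(TW_Mf)(o)=([T,W_M]f)(o)$. Put $f_J=\Exp_*(e^{i\xi}\Phi_J)$. Then
\[
\big(T\Exp_*(\chi e^{i\xi})\big)(o)=\sum_J(T_Jf_J)(o),
\]
where $T_J$ is an iterated commutator of $T$ of order $|J|$, so that $\|T_J\|_n\lesssim\|T\|_N$.

Let $|I|\le n$. By \eqref{eq:Q}, \eqref{eq:packets} and Lemma \ref{lem:fields}, $Q^If_J$ is the image under $\Exp_*$ of a function bounded by $c\|\chi\|_{C^N}\langle Y\rangle_\xi^{-n}$. Therefore $\|Q^If_J\|_E\lesssim\|\chi\|_{C^N}\Delta_\xi^{-1/2}$. Finally, $[Q_i,T_J]=[(Z_i^\xi)_M,T_J]$ and $|Z_i^\xi|\le1$. So Lemma \ref{lem:sobolev} gives
\[
\|(T_Jf_J)(o)\|\lesssim\Delta_\xi^{1/2}\,\|T_J\|_n\sum_{|I|\le n}\|Q^If_J\|_E\lesssim\|\chi\|_{C^N}\|T\|_N . \qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sect:A}

From now on $N$ is large enough for both propositions, and we increase it when necessary by amounts depending only on $\dim G$.

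Let $a\in\cB(\cO)$ have kernels supported in a compact set $C\subseteq\cO$. Choose compact sets $\Gamma,\Gamma'\subseteq G$ such that $\Gamma$ lies in the interior of $\Gamma'$, and the image of the interior of $\Gamma$ in $M$ contains the projection of $C$. Define $a_g(\xi)=a(g\xi)$ for $\xi\in\m^*$. For $g\in\Gamma'$ the kernels of the $a_g$ are supported in one compact subset of $\mreg$. Choose $\chi\in C_c^\infty(\mreg)$ equal to $1$ near that subset.

Differentiating $a_g$ with respect to $g$ amounts to differentiating $a$ along an element of $\g$. The same is true of applying $D_W$, the element being $-\Ad(g)W$. Neither operation enlarges the set which supports the kernels, so derivatives in $\xi$ are controlled by Bernstein's inequality. Hence, for each right-invariant differential operator $\mathcal D$ on $G$ of order $m$,
\begin{equation}\label{eq:frozen}
p_r(\mathcal Da_g)\lesssim|a|_{r+m},\qquad g\in\Gamma'.
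\end{equation}

\emph{Boundedness.} Let $\pi$ be the right regular representation on $L^2(G,\cK)$, defined with a right Haar measure. The algebra $\A$ acts in its commutant. Choose $\varphi\in C_c^\infty(G)$ equal to $1$ on $\Gamma\exp(\supp\chi)$. For $f\in C_c^\infty(M,\cK)$ put $u(g)=\varphi(g)f(go)$. Right derivatives of $u$ along $\h$ fall only on $\varphi$, so $\|u\|_{H,N}\lesssim\|f\|_{L^2}$. Moreover,
\[
\Op(a)f(go)=(\Op_\pi(a_g)u)(g),\qquad g\in\Gamma .
\]
We separate the two occurrences of $g$ by the Sobolev inequality, a standard device (see, for example, \cite{rt}). The function $(\Op_\pi(a_{g'})u)(g)$ is smooth in $(g',g)$. Thus, for finitely many $\mathcal D$ of order at most $\dim G$,
\[
\|\Op(a)f(go)\|^2\lesssim\sum_{\mathcal D}\int_{\Gamma'}\|(\Op_\pi(\mathcal Da_{g'})u)(g)\|^2\,dg',\qquad g\in\Gamma .
\]
Integrate over $g\in\Gamma$, and apply Proposition \ref{prop:cv} and \eqref{eq:frozen}. Since $\Op(a)f$ is supported in the projection of $C$, we get $\|\Op(a)f\|_{L^2}\lesssim|a|_N\|f\|_{L^2}$. By \eqref{eq:modulenorm}, $\Op(a)$ extends to $E$, and
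\begin{equation}\label{eq:opbound}
\|\Op(a)\|\lesssim|a|_N .
\end{equation}

\emph{Adjointability.} Choose $\varphi_1\in C_c^\infty(G)$, supported in $\Gamma$, such that $\varphi_1\,dg$ pushes forward to the density of $M$ over the projection of $C$. For $f,f'\in C_c^\infty(M,\A)$, put $b(g,\xi)=\varphi_1(g)f'(go)^*a_g(\xi)$. Substituting $g\exp(-Y)$ for $g$, we find
\[
\langle f',\Op(a)f\rangle_E=\frac1{(2\pi)^n}\int_{\m^*}\int_G\Big(\int_\m e^{-i\xi(Y)}\chi(Y)\,b(g\exp(-Y),\xi)\,dY\Big)f(go)\,dg\,d\xi .
\]
The derivatives of $b$ in the group variable are bounded uniformly in $\xi$. So the inner integral decreases rapidly in $\xi$, uniformly in $g$. It also has compact support in $g$. Integrating it over $\xi$ and over the fibres of $G\to M$, we obtain $f''\in C_c(M,\A)$, independent of $f$, with $\langle f',\Op(a)f\rangle_E=\langle f'',f\rangle_E$. Necessarily $\|f''\|_E\le\|\Op(a)\|\|f'\|_E$. Hence $f'\mapsto f''$ extends to an adjoint of $\Op(a)$.

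\emph{Smoothness.} The exponential map is equivariant, so $\lambda_g\Op(a)\lambda_g^{-1}=\Op(g\cdot a)$. For $g$ near $e$, the kernels of $g\cdot a$ are supported in a fixed compact subset of $\cO$. By Taylor's formula, $g\mapsto g\cdot a$ is smooth for each norm $|\cdot|_r$. So \eqref{eq:opbound} shows that $\Op(a)\in\Psi(\cO)$ and $\|\Op(a)\|_r\lesssim|a|_{r+N}$. The map $\Op$ is injective, because \eqref{eq:op} determines each $k_x$.

\emph{Surjectivity.} Let $T\in\Psi(\cO)$, and let $C\subseteq\cO$ be the compact set corresponding to its support. For $x\in M$, the formula
\[
\langle k_x,F\rangle=\big(T(\Exp_x)_*F\big)(x),\qquad F\in C_c^\infty(\cO\cap T_xM),
\]
defines an $\A$-valued distribution supported in $C\cap T_xM$. Choose $\chi\in C_c^\infty(\cO)$ equal to $1$ near $C$, and put
\[
\sigma(T)(x,\xi)=\langle k_x,\chi(x,\cdot)e^{i\xi}\rangle .
\]
This function does not depend on $\chi$. It is smooth on $T^*M$, because $T$ is continuous on test functions.

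Choose $\Gamma$ as above. For $g\in\Gamma$ and $\xi\in\m^*$,
\[
\sigma(T)(g\xi)=\big(\lambda_g^{-1}T\lambda_g\Exp_*(\chi_ge^{i\xi})\big)(o),\qquad \chi_g(Y)=\chi(gY).
\]
The $\chi_g$ form a bounded subset of $C_c^\infty(\mreg)$, and $\|\lambda_g^{-1}T\lambda_g\|_N\lesssim\|T\|_N$. Proposition \ref{prop:symbol} therefore gives
\begin{equation}\label{eq:symbolbound}
|\sigma(T)|_0\lesssim\|T\|_N .
\end{equation}
For $g$ near $e$ we have $\sigma(\lambda_gT\lambda_g^{-1})=g\cdot\sigma(T)$, and $g\mapsto\lambda_gT\lambda_g^{-1}$ is smooth for the norm $\|\cdot\|_N$. Applying \eqref{eq:symbolbound} with a slightly larger $C$, we conclude that $|\sigma(T)|_r\lesssim\|T\|_{r+N}$ for all $r$.

By Fourier inversion, $k_x$ is the kernel of $\sigma(T)|_{T_x^*M}$. Thus $\sigma(T)\in\cB(\cO)$. The operators $T$ and $\Op(\sigma(T))$ agree on scalar test functions. Both are bounded and $\A$-linear, so they are equal. \qed

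\section{Proof of Theorem B}\label{sect:B}

In this section $\A=\mathbb C$. We show that $u\in C_c(\Omega\times H)$ is an $H$-smooth coefficient of $G$ if and only if
\begin{equation}\label{eq:condition}
h\longmapsto\big(D^Ju(\cdot,h)\big)^{\wedge}\ \text{ is a smooth map from $H$ to $L^1(\m^*)$, for every }J.
\end{equation}
This condition involves only the linear action of $H$ on $\m$. Since $G_0/H$ is a symmetric space with the same linear action, Theorem B will follow.

For $\psi\in C_c(H)$ and a function $F$ on $\m$, put $F^\psi=\int_H\psi(h)\,F\circ\Ad h\,dh$, using a left Haar measure. Composition with $\Ad h$ preserves $\|\widehat F\|_{L^1}$. If $\psi$ is $C^1$, then $(D_WF)^\psi=F^{\psi'}$, where $\psi'$ is a derivative of $\psi$ along a right-invariant vector field.

Consider a high power of a right-invariant Laplacian on $H$. A parametrix for it provides finitely many $\psi_J\in C_c^N(H)$, supported in any prescribed neighbourhood of $e$, such that
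\begin{equation}\label{eq:parametrix}
F=\sum_J(D^JF)^{\psi_J}
\end{equation}
whenever all $D^JF$ are continuous.

\emph{Necessity of \eqref{eq:condition}.} Let $\pi$ be a unitary representation of $G$, let $v\in\cH^\infty$, and let $w$ be smooth for $H$. Put $F(Y)=\chi(Y)(\pi(\exp Y)v,w)$, where $\chi\in C_c^\infty(\mreg)$. Choose $\chi'\in C_c^\infty(\m)$ equal to $1$ on $\supp\chi$, and fix $\psi\in C_c^N(H)$.

Let $k$ be the kernel of a measurable function on $\m^*$ bounded by $1$, and define
\[
a(\xi)=\langle k,(\chi'e^{i\xi})^\psi\rangle .
\]
This function is smooth, and $|a(\xi)|\le\|\psi\|_{L^1}\|\widehat{\chi'}\|_{L^1}$. A coordinate derivative of $a$ multiplies $\chi'$ by a linear function. The operator $D_W$ produces two terms of the same form as $a$, in which either $\psi$ or $\chi'$ is differentiated. Hence $p_N(a)\lesssim1$. Since
\[
\langle k,F^\psi\rangle=\int a\widehat F\,d\xi=(\Op_\pi(a)v,w),
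\]
Proposition \ref{prop:cv} and a supremum over $k$ give $\|(F^\psi)^\wedge\|_{L^1}\lesssim\|v\|_{H,N}\|w\|$.

Each $D^JF$ is a sum of functions of the same form as $F$, with $\chi$, $v$ and $w$ replaced by derivatives along $\h$. By \eqref{eq:parametrix}, for each $J$ there is therefore an $r$ such that
\[
\|(D^JF)^\wedge\|_{L^1}\lesssim\|v\|_{H,r}\|w\|_{H,r}.
\]
The space $\cH^\infty$ is dense in $\cH$ and $H$-invariant, so it is dense in the Fr\'echet space of $H$-smooth vectors \cite[Theorem 1.3]{poulsen}. The estimate thus extends to all $H$-smooth $v$. If $u$ is an $H$-smooth coefficient, then $u(Y,h)=\chi(Y)(\pi(\exp Y)\pi(h)v,w)$ for a suitable $\chi$. The map $h\mapsto\pi(h)v$ is smooth into that Fr\'echet space, and \eqref{eq:condition} follows.

\emph{Sufficiency of \eqref{eq:condition}.} We use the following facts from \cite{eymard}. The coefficients of unitary representations of $G$ form a Banach algebra $B(G)$ under pointwise multiplication. This algebra is the dual of $C^*(G)$, and $C_c^\infty(G)$ embeds continuously in it.

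Fix compact sets $C\subseteq\Omega$ and $C'\subseteq H$. Let $F$ be supported in $C$, with every $(D^JF)^\wedge$ integrable, and let $\beta\in C_c^\infty(H)$ be supported in $C'$. We claim that, for some fixed $r$,
\begin{equation}\label{eq:tensor}
\|F\otimes\beta\|_{B(G)}\lesssim\|\beta\|_{C^r}\sum_{|J|\le r}\|(D^JF)^\wedge\|_{L^1}.
\end{equation}

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $C$. Let $\kappa\in C_c^\infty(G)$ have norm at most $1$ in $C^*(G)$. Then $\kappa'=(\chi\otimes\beta)\kappa$ has norm $\lesssim\|\beta\|_{C^r}$ in $C^*(G)$, and is supported in a fixed compact set. For $\varphi\in C_c^\infty(G)$ supported in a fixed small neighbourhood of $e$, define an operator on $M$ by
\[
T_\varphi f(go)=\int_H\varphi(gh)\int_G\kappa'(g')f(ghg'o)\,dg'\,dh .
\]
This operator lifts $f$ to a fixed compact subset of $G$, applies $\kappa'$ in the right regular representation, multiplies by $\varphi$, and integrates over the fibres. So it has compact support, and $\|T_\varphi\|\lesssim\|\varphi\|_\infty\|\beta\|_{C^r}$. Conjugation by $\lambda_g$ translates $\varphi$ on the left. Hence $T_\varphi$ is smooth, and $\|T_\varphi\|_N\lesssim\|\varphi\|_{C^N}\|\beta\|_{C^r}$.

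Put $\psi=\varphi|_H$. We take the neighbourhood of $e$ so small that $\Ad(\supp\psi)$ maps $\supp\chi$ into $\Omega$. Then
\[
\big(T_\varphi\Exp_*(\chi e^{i\xi})\big)(o)=\int_G\kappa\cdot\big(\chi\,(\chi e^{i\xi})^\psi\otimes\beta\big)\,dg .
\]
Apply Proposition \ref{prop:symbol}, and integrate against $\widehat F(\xi)\,d\xi$. Since $\chi F=F$, we get
\[
\Big|\int_G\kappa\cdot(\chi F^\psi\otimes\beta)\,dg\Big|\lesssim\|\varphi\|_{C^N}\|\beta\|_{C^r}\|\widehat F\|_{L^1}.
\]
By approximation this remains true for $\varphi$ of class $C^N$. Use it with $D^JF$ in place of $F$ and with $\varphi$ an extension of $\psi_J$, and sum by means of \eqref{eq:parametrix}. Taking the supremum over $\kappa$ proves \eqref{eq:tensor}.

Now suppose that $u$ satisfies \eqref{eq:condition}. A partition of unity on $H$ and Fourier series in charts give an expansion $u=\sum_\nu F_\nu\otimes\beta_\nu$, with supports in fixed compact sets. The norms $\|\beta_\nu\|_{C^r}$ grow polynomially in $\nu$, while the norms $\|(D^JF_\nu)^\wedge\|_{L^1}$ decrease rapidly. By \eqref{eq:tensor}, $u\in B(G)$, and its norm is bounded by finitely many of the seminorms implicit in \eqref{eq:condition}.

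The two-sided translates of $u$ are the functions $u(\Ad(h_1)Y,h_1hh_2)$. For $(h_1,h_2)$ near the identity they have a common compact support in $\Omega\times H$, and they depend smoothly on $(h_1,h_2)$ with respect to those seminorms. So $u$ is a smooth vector for $H\times H$ in $B(G)$. Applying the Dixmier--Malliavin theorem to each factor in turn, we write $u$ as a finite sum of functions
\[
g\longmapsto\big(\pi(g)\,\pi(\beta_1)v,\ \pi(\beta_2)w\big),\qquad \beta_1,\beta_2\in C_c^\infty(H).
\]
Passing to the direct sum of the representations, we see that $u$ is an $H$-smooth coefficient. \qed

\appendix

\section{Two remarks on the hypotheses of Theorem A}\label{sect:remarks}

On a sphere the support condition can be removed. Let $M=S^n$, $G=SO(n+1)$ and $\cO=\{(x,Y):|Y|<\pi\}$, so that $\cO'$ is the complement of the antidiagonal. Let $\tau f(x)=f(-x)$.

\begin{proposition}
An adjointable operator on $L^2(S^n)\otimes\A$ is smooth under conjugation by $SO(n+1)$ if and only if it equals $\Op(a)+\Op(b)\tau$ for some $a,b\in\cB(\cO)$.
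\end{proposition}

\begin{proof}
Since $\tau$ commutes with rotations, these operators are smooth by Theorem A. Conversely, let $T$ be smooth. Choose $\chi\in C^\infty(M\times M)$ equal to $1$ near the diagonal and to $0$ near the antidiagonal. Write $\chi=\sum_\nu\varphi_\nu\otimes\varphi'_\nu$, with $\sum_\nu\|\varphi_\nu\|_{C^r}\|\varphi'_\nu\|_{C^r}<\infty$ for every $r$. Then $T_1=\sum_\nu\varphi_\nu T\varphi'_\nu$ is smooth, and its kernel is $\chi$ times the kernel of $T$. Both $T_1$ and $(T-T_1)\tau$ belong to $\Psi(\cO)$, so Theorem A applies to them.
\end{proof}

The condition $[\m,\m]\subseteq\h$, on the other hand, cannot be omitted. Let the three-dimensional Heisenberg group $S$ act on itself by right translations only, and keep the quantization \eqref{eq:op} with $\Exp_xY=\exp(Y)x$. For $\varphi\in C_c^\infty(S)$ and a function $a$ on $\fs^*$, we now have $|\varphi\otimes a|_r\lesssim\sup|a|$.

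Suppose the first inequality of Theorem A held for this action. The averaging argument in the Introduction would give $\|L_a\|\lesssim\sup|a|$ for kernels supported in the unit ball. The dilations of $S$ preserve both sides. So the inequality would hold for all compactly supported kernels and, by approximation, for all Schwartz functions $a$. Passing to the Schr\"odinger representation, we would find that the norm of a Weyl operator on $L^2(\R)$ is bounded by a multiple of the supremum of its symbol. By duality, the Wigner functions of unit vectors would be bounded in $L^1(\R^2)$. This is false: the Wigner function of the indicator function of an interval is not integrable.

\end{document}
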